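\documentclass[11pt]{amsart}
\usepackage{geometry,amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmintro}{Theorem}
\newcommand{\A}{\mathbb A}
\newcommand{\bJ}{\mathbf J}
\newcommand{\bT}{\mathbf T}
\newcommand{\bV}{\mathbf V}
\newcommand{\bp}{\mathbf p}
\newcommand{\mc}{\mathcal}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\der}{\mathrm{der}}
\DeclareMathOperator{\fdeg}{fdeg}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sw}{sw}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Wild supercuspidal representations]{Wild supercuspidal representations:\\
formal degrees and adjoint conductors}
\author{Claude}
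\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a split, almost simple, simply connected group over a local function field of
any characteristic. We bound the formal degree of a generic supercuspidal representation
containing a stable functional, of any depth, in terms of the adjoint Swan conductor of its
Genestier--Lafforgue parameter. When the parameter is inertially discrete, the bound says that the
formal degree is at most the absolute value of the adjoint $\gamma$-factor. This is the upper bound
predicted by Hiraga, Ichino and Ikeda. The proof needs no description of the
parameter. It rests on an estimate for Whittaker coefficients of wildly ramified cusp forms,
of the order conjectured by Lapid and Mao.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $k$ be a finite field with $q$ elements and characteristic $p$, and put $K=k((t))$. Let $G$ be a
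split, almost simple, simply connected $k$-group, with dual group $G^\vee$. Genestier and Lafforgue
\cite{GL} attach a semisimple L-parameter $\varphi_\pi$ to each irreducible smooth
$G(K)$-representation $\pi$. By \cite{LH} it is also the Fargues--Scholze parameter. We write $\sw(\pi)$
for the Swan conductor of $\Ad\circ\varphi_\pi$ and $i(\pi)$ for the dimension of its space of
inertia invariants.

For square-integrable $\pi$, Hiraga, Ichino and Ikeda \cite{HII} conjecture that
\[
\fdeg(\pi)=\frac{\dim\rho_\pi}{|S_\pi|}\,|\gamma(0,\Ad\circ\lambda_\pi,\psi)| .
\]
Here $(\lambda_\pi,\rho_\pi)$ is the enhanced L-parameter, $S_\pi$ is the centralizer of $\lambda_\pi$ and
$\psi$ has order zero. Suppose that $\varphi_\pi$ is inertially discrete, that is, $i(\pi)=0$. Then
necessarily $\lambda_\pi=\varphi_\pi$, and $|\gamma|=q^{(\dim G+\sw(\pi))/2}$. The factor in front is at most 1, and it is
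bounded below in terms of $G$. So the main content of the conjecture is that
the size of $\pi$ and the wild ramification of $\varphi_\pi$ determine each other.

The known proofs use either an explicit parameter or a transfer to other groups. For $F_4,E_6,E_7,E_8$ in small characteristic neither is available in general.
We give a uniform argument for one of the two inequalities. Recall from \cite{RY} that a functional on a Moy--Prasad quotient $G_{x,s}/G_{x,s+}$, with
$s>0$, is \emph{stable} if it has closed orbit and finite stabilizer under the reductive group
$G_x/G_{x,0+}$.

\begin{thmintro}\label{thm:1}
Let $\pi$ be a generic irreducible $G(K)$-representation which contains a stable functional of any depth.
Let $\tau$ be an irreducible $G_{x,0+}$-subrepresentation of $\pi$ containing that functional. Then, for every $p$ and $q$,
\[
\fdeg(\pi)\le\frac{\dim\tau}{\vol(G_{x,0+})}\le q^{(\dim G+\sw(\pi)+i(\pi))/2}.
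\]
In particular, if $\varphi_\pi$ is inertially discrete, then
$\fdeg(\pi)\le|\gamma(0,\Ad\circ\varphi_\pi,\psi)|$.
\end{thmintro}

The conjecture predicts that the last inequality is an equality whenever $S_\pi$ is trivial. The hypothesis on
$\pi$ allows the simple supercuspidal representations of \cite{GR}, the epipelagic
representations of \cite{RY}, and their analogues of larger depth, including those related to wildly
ramified tori. We derive Theorem \ref{thm:1} from a statement which does not involve
any particular construction. Its precise form is Theorem \ref{thm:main}.

\begin{thmintro}\label{thm:2}
Let $\chi$ be a character sheaf on a connected pro-unipotent subgroup of a parahoric subgroup $P$.
Suppose that, over the unramified extension of each degree $n$, only $P$ intertwines $\chi$, and that the compact induction of
$\chi$ has a bounded number of isotypic components, of comparable size and with formal degrees at least a constant times $q^{n\nu}$. If one constituent
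is generic, then every constituent $\pi$ satisfies
\[
2\nu\le\dim G+\sw(\pi)+i(\pi).
\]
\end{thmintro}

The main ingredient is global. Let $\A_n$ be the ring of adeles of $\mathbb F_{q^n}(t)$. The
Whittaker levels in the next theorem are defined in Section \ref{sec:prelim}. They prescribe a regular tame character at $\infty$ and allow arbitrarily deep
ramification at any finite set of other places.

\begin{thmintro}\label{thm:3}
Let $\bJ$ be a Whittaker level, and assume that $q-1$ has a prime factor larger than twice the order
of the Weyl group. Let $\sigma$ be a global parameter whose geometric image is Zariski dense. There is a constant $C$ such that, for all
$n$ and all cusp forms $f$ on $G(\A_n)$ with level $\bJ$ and parameter $\sigma$,
\[
\Big|\int_{N(\mathbb F_{q^n}(t))\backslash N(\A_n)}f(u)\psi(u)^{-1}du\Big|^2\le
C\,\vol\big(N(\A_n)\cap\bJ\big)\,\|f\|_{\mathrm{Tam}}^2 .
\]
\end{thmintro}

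This is the order of magnitude given by the conjecture of Lapid and Mao \cite{LM}.

Our results fall short of the full conjecture of Hiraga, Ichino and Ikeda. We prove neither the opposite inequality nor the value of the
constant. We expect that $i(\pi)=0$ in Theorem \ref{thm:1}, but we do not prove that either. Genericity and
positive characteristic are essential for the method.

Let us recall the closest earlier work. Feng, Opdam and Solleveld \cite{FOS} proved the conjecture for supercuspidal unipotent
representations. Like them, we study formal degrees along all unramified extensions at once.
For Kaletha's parameters of tame supercuspidal representations the conjecture is due to Schwein \cite{Sch} and Ohara
\cite{Oha}. Cotner and Feng \cite{CF} identified those parameters, on inertia, with the Fargues--Scholze parameters when $p$ does not
divide the order of the Weyl group. For classical $p$-adic groups see \cite{BP}, and for
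$G_2$ see \cite{Tak}. In minimal depth, and under restrictions on $p$, adjoint Swan conductors were computed from
Kloosterman sheaves in \cite{HNY}; see also \cite{Yun}.

Several of our tools are borrowed. Character sheaves serve as local conditions in \cite{Yun,ST}. Averaging functors and the exactness of Hecke functors
go back to \cite{Gai}. Theorem \ref{thm:3} is a ramified relative of the exactness of the Whittaker functional, proved for
unramified sheaves in characteristic zero by microlocal methods \cite{FR,NT}. Lemma \ref{lem:clean} is an analogue of the main result of
\cite{Lin}. Lemma \ref{lem:tame} combines globalization over $\mathbb G_m$, as in \cite{GHS}, with Tate cohomology, as in \cite{CF}.

The proof estimates one number in two ways: the norm of the projection of a Poincar\'e series
$A$ to the eigenspace of a global parameter $\sigma$. Section \ref{sec:eigen} realizes this projection geometrically.
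In Sections \ref{sec:tame} and \ref{sec:whit} we let all finite ramified places collide. In the limit the
parameter becomes tame, and cusp forms become Eisenstein series. This gives Theorem \ref{thm:3}, hence an upper bound which involves the formal degree.
In Sections \ref{sec:dual} and \ref{sec:poinc} we show that the weights of the projection are
symmetric. Section \ref{sec:cong} bounds its denominator by an adjoint L-value. Together these give a lower bound which involves the
adjoint conductor. The two bounds are compared in Section \ref{sec:proof}, and Theorem \ref{thm:1} follows in Section \ref{sec:HII}.

\section{Preliminaries}\label{sec:prelim}

Fix opposite Borel subgroups $TN$ and $TN^-$ of $G$. Let $W$ be the Weyl group, $r$ the rank and $b$ the number of
positive roots. Fix $\ell\ne p$ and an isomorphism $\overline{\mathbb Q}_\ell\cong\mathbb C$. A subscript $n$ denotes base change to
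$k_n=\mathbb F_{q^n}$. Constants implied by $O$, $\ll$ and $\asymp$ are independent of $n$.

The Haar measure on $G(K)$ gives $G(k[[t]])$ volume $|G(k)|q^{-\dim G}$, as in \cite{HII}. Let $X=\mathbb P^1_k$, with function
field $F$ and adeles $\A$. We identify $K$ with $F_v$ for a rational point $v$. Adelic groups carry Tamagawa measures. On $G(\A)$ this is
$q^{\dim G}$ times the product of the local measures.

The map $\pi\mapsto\varphi_\pi$ is defined for all Levi subgroups. It is compatible with parabolic induction, twists by characters, class field theory and
automorphisms of $K$ \cite{GL,LH}. Every irreducible automorphic representation $\Pi$ has a
semisimple parameter $\sigma_\Pi:W_F\to G^\vee$, whose restriction at any place $x$ has semisimplification $\varphi_{\Pi_x}$.
This is \cite{VL,GL}, applied to the cuspidal support of $\Pi$.

\begin{lemma}\label{lem:swan}
Fix $m\ge1$. The number $\sw(\pi)$ is bounded, uniformly in $n$, for $G(K_n)$-representations $\pi$ with a vector fixed by the
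$m$-th congruence subgroup.
\end{lemma}
\begin{proof}
For $j\ge m$ let $\theta_j$ be the automorphism $t\mapsto t(1+t^j)$. By the Cartan decomposition it fixes all double cosets of the
congruence subgroup, so it fixes $\pi$ and $\varphi_\pi$. Let $V$ be the part of $\Ad\circ\varphi_\pi$ with the largest slope
$s>0$, and put $d=\dim V$. Let $\psi_\omega$ be the additive character defined by a differential $\omega$. By
\cite[Th\'eor\`eme 4.6]{DH} there is a $\gamma\in K_n^\times$ with
$\epsilon(V\otimes\eta,\psi_\omega)=\eta(\gamma)\epsilon(V,\psi_\omega)$ for all characters $\eta$ of slope $<s/2$. Hence the
$d$-differential $\Omega=\gamma^{-1}\omega^d$ is canonically attached to $V$, up to units congruent to 1 modulo $t^c$, where $c=\lfloor s/2\rfloor$.
Thus $\theta_j\Omega/\Omega\equiv1$ modulo $t^c$ for all $j\ge m$.

We show by induction on $d$ that this property bounds $c$. Write $\Omega=g\,(dt/t)^d$. Then
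$\theta_j\Omega/\Omega\equiv1+(\mathrm{val}(g)+dj)t^j$ modulo $t^{j+1}$. If $p\nmid d$, this gives $c\le m+1$. If $p\mid d$ and
$j=\lfloor c/2\rfloor\ge m$, then $\theta_j\Omega/\Omega\equiv1+t^{j+1}g'/g$ modulo $t^{2j}$. So $g$ is a $p$-th power times a unit congruent to 1 modulo
$t^j$. The resulting $(d/p)$-differential has the same property, with $\lceil j/p\rceil$ in place of $c$.
\end{proof}

A \emph{level} assigns to each place $x$ a connected subgroup scheme $J_x$ of finite codimension in a parahoric, and a
multiplicative rank one local system $\chi_x$ on a finite-dimensional quotient of $J_x$. Outside a finite set $S$ the group $J_x$ is hyperspecial, almost always standard, and
$\chi_x$ is trivial. We always assume that some $J_x$ is pro-unipotent. We also assume that some $J_w$ is an Iwahori subgroup with $\chi_w$ \emph{regular}, that is,
given by a character of $T(k_w)$ with trivial stabilizer in $W$. Put $U=X\setminus S$ and $\bJ=\prod J_x$.

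Let $Y$ be the stack of $G$-bundles with this level, so that $Y(k_n)=G(F_n)\backslash G(\A_n)/\bJ$. Let $\mc C_n$ be the space of compactly supported
$(\bJ,\chi)$-equivariant functions on $G(F_n)\backslash G(\A_n)$. We use the inner product defined by groupoid counting on $Y(k_n)$, so that
$\|f\|^2_{\mathrm{Tam}}=\vol(\bJ)\|f\|^2$. The \emph{spectrum} of $\mc C_n$ is the set of unitary automorphic representations in the
spectral decomposition \cite{MW} of its completion. On a sufficiently unstable bundle a function equals one of its constant terms. Hence all cusp forms are supported in a
quasi-compact open substack $Y^c$, independent of $n$.

A sheaf on $Y$ will mean a mixed complex on the stack with deeper level, equivariant against $\chi$. Degrees and weights are normalized as for
ordinary complexes on $Y$. Over $\bar k$ we only consider sheaves that are defined over some $k_n$. We use the theory of weights \cite{De2,BBD} freely.

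A \emph{class} is the family $f=(f_n)$ of trace functions of a sheaf. It is uniquely a locally finite sum of irreducible pure perverse
sheaves, its \emph{constituents}. Let $w^+(f)$ and $w^-(f)$ be their largest and smallest weights. We call $w^+(f)-w^-(f)$ the \emph{width}.
Let $f^\dagger$ be the complex conjugate of the class of the Verdier dual. The involution $\dagger$ multiplies the part of weight $w$ by
$q^{-nw}$, so $w^+(f^\dagger)=-w^-(f)$. On a quasi-compact open substack, $R\Hom(\mc F,\mc F')$ is dual to
$R\Gamma_c(\mc F\otimes\mathbb D\mc F')$, which gives
\begin{equation}\label{eq:hom}
\tr\big(\Fr^n,R\Hom(\mc F,\mc F')^*\big)=\langle\mc F,\mc F'^\dagger\rangle .
\end{equation}
It follows that distinct geometrically irreducible perverse sheaves of weight zero are orthonormal up to $O(q^{-n/2})$. Therefore, on such a substack,
\begin{equation}\label{eq:top}
\limsup_n\|f_n\|^{2/n}=q^{w^+(f)} .
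\end{equation}
Classes on a point are exponential sums $\sum c_i\gamma_i^n$. We call one \emph{monic} if its parts of largest and smallest weight are single terms.
Multiplication by a monic $\lambda$ adds $w^\pm(\lambda)$ to $w^\pm$.

For a representation $V$ of $G^\vee$, let $H_V$ be the Hecke functor from sheaves on $Y$ to sheaves on $Y\times U$. Its restriction $H_{V,x}$ to $x\in U$ induces the
spherical Hecke operator attached to $V$. These functors preserve purity, and $H_V\mc F$ is universally locally acyclic over $U$. We abbreviate $H=H_{\Ad}$.

\begin{lemma}\label{lem:exact}
\begin{enumerate}
\item For $\Pi$ in the spectrum of $\mc C_n$, every $V\circ\sigma_\Pi$ is pure of weight zero. At a regular Iwahori place, inertia acts through a finite group of the same order as $\chi_w$.
\item The functors $H_V[1]$ and $H_{V,x}$ are exact for the perverse t-structure.
\end{enumerate}
\end{lemma}
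\begin{proof}
(1) The component $\Pi_w$ lies in the principal series of a character extending $\chi_w$. As $\Pi_w$ is Hermitian and $\chi_w$ is regular, that character is unitary. Each irreducible
constituent of $V\circ\sigma_\Pi$ is pure \cite{LL}, and its determinant at $w$ shows that the weight is zero. The Frobenius eigenvalues at $w$ all have absolute value 1, so the monodromy operator there vanishes.

(2) Let $\mc F$ be perverse and pure. By the decomposition theorem and hard Lefschetz, the perverse cohomology of $H_V\mc F[1]$ lies in a symmetric interval $[-i,i]$, and that in degree $i$ has the largest weight. By (1) the Hecke operators have norm at most $\dim V$.
Now \eqref{eq:top}, applied on quasi-compact open substacks, forces $i=0$. The same argument works for $H_{V,x}$.
\end{proof}

Nonzero differentials $\omega_\alpha$, one for each simple root, define a generic character $\psi$ of $N(F)\backslash N(\A)$. Local generic characters are defined in the same way. For $m\ge0$ let $G_x^m$ be the hyperspecial subgroup,
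attached to the apartment of $T$, for which $\psi$ has conductor $\varpi_x^m$ on each simple root group. Let $G_x^{m,\psi}\subset G_x^m$ be the preimage of $N(O_x/\varpi_x^m)$, with the
character given by $\psi$; compare \cite{Ras}. For $m\ge1$ it is the product of its intersections with $N$ and with $TN^-$. As $m\to\infty$, the first exhausts $N(F_x)$ and the second shrinks to 1. Let $I_x\subset G_x^1$ be the
Iwahori subgroup defined by $TN^-$.

A \emph{Whittaker level} is given by an effective divisor $D=\sum m_xx$ of degree $M\ge2$ and a rational point $\infty\notin D$. We take $J_x=G_x^{m_x,\psi}$ for $x\ne\infty$, and
$J_\infty=I_\infty$ with a regular character. The root groups in $N(\A)\cap\bJ$ correspond to line bundles of degree $\ge-1$, so
$N(\A)=N(F)(N(\A)\cap\bJ)$. Hence the Whittaker coefficient of $f\in\mc C_n$ is $f(1)$.

\section{Statement of main theorem}\label{sec:main}

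Let $P$ be a standard parahoric subgroup of the loop group of $G$. Let $J\subset P$ be connected, pro-unipotent and of finite codimension, and let $\chi$ be a multiplicative local system on a finite-dimensional quotient of $J$.
It defines characters $\chi_n$ of $J(k_n)$. We call $(J,\chi)$ a \emph{cuspidal datum of exponent} $\nu\in\mathbb R$ if there is a $C$ such that for all $n$:
\begin{itemize}
\item every element of $G(K_n)$ that intertwines $\chi_n$ lies in $P(k_n)$;
\item every isotypic component of $\ind_{J(k_n)}^{P(k_n)}\chi_n$ has at least $1/C$ times the total dimension;
\item every irreducible constituent $\rho$ of it satisfies $\dim\rho/\vol P(k_n)\ge q^{n\nu}/C$.
\end{itemize}
By the first condition, the compact inductions $\pi=\ind_{P(k_n)}^{G(K_n)}\rho$ are irreducible, supercuspidal and pairwise inequivalent. We call them the \emph{constituents} of the datum.
For each $n$ there are at most $C$ of them, and $\fdeg(\pi)\ge q^{n\nu}/C$.

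\begin{thm}\label{thm:main}
Let $(J,\chi)$ be a cuspidal datum of exponent $\nu$.
\begin{enumerate}
\item The numbers $\sw(\pi)$ and $i(\pi)$ are the same for all constituents $\pi$, over all $K_n$.
\item If some constituent is generic, then $2\nu\le\dim G+\sw(\pi)+i(\pi)$.
\end{enumerate}
\end{thm}

\section{Hecke eigensheaves}\label{sec:eigen}

Fix any level. Let $E$ be a local system on $U$, pure of weight zero. Let $c_j(E)$ be the Hecke operators on $\mc C_n$ such that $\sum_jc_j(E)z^j$ acts on $\Pi$ by the L-function
\[
\det\big(1-z\Fr^n,\,R\Gamma_c(U_{\bar k},E\otimes\Ad\,\sigma_\Pi)[1]\big).
\]
Put $T_E\mc F=R\Gamma_c(U,E\otimes H\mc F)[1]$. By fusion, the symmetric group acts on the $j$-th iterate of $T_E$. Let $\Lambda^jT_E$ be the sign-isotypic summand. The trace formula on $\mathrm{Sym}^jU$ shows that
$\Lambda^jT_E$ induces $(-1)^jc_j(E)$. In particular $c_j(E)$ sends classes to classes.

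Now let $\sigma:\pi_1(U)\to G^\vee$ have Zariski dense geometric image, and take $E=\Ad\,\sigma$. This is geometrically irreducible, self-dual and pure of weight zero. Let $\bp$ be the orthogonal projector of $\mc C_n$ onto the
$\Pi$ with $\Ad\,\sigma_\Pi\cong E$. These $\Pi$ are cuspidal, since $E$ is irreducible.

\begin{lemma}\label{lem:proj}
We have $q^{-n}c_1(E)=\bp+O(q^{-n/2})$ in operator norm. For $j$ large, independently of $n$,
\[
c_j(E)=\lambda\,\bp,\qquad\lambda(n)=q^{nj}\det\big(1-q^{-n}\Fr^n,\,H^1_c(U_{\bar k},E\otimes E)\big).
\]
\end{lemma}
\begin{proof}
The group $H^2_c(E\otimes\Ad\,\sigma_\Pi)$ vanishes unless $\Ad\,\sigma_\Pi$ is geometrically isomorphic to $E$. The Lie bracket spans the geometric invariants of $\Hom(\Lambda^2E,E)$. So a unique
multiple of such an isomorphism respects brackets, and that multiple commutes with Frobenius. Thus the L-function has a pole exactly on the image of $\bp$, namely a simple pole at $z=q^{-n}$. The group $H^1_c$ has weights $\le1$, and it has
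bounded dimension by Lemma \ref{lem:swan}. Both claims follow.
\end{proof}

We fix such a $j$. Note that $\lambda$ is monic.

\begin{lemma}\label{lem:eigen}
Let $f$ be a class with $f_n\in\bp\,\mc C_n$ for all $n$. Then $f$ has finitely many geometric constituents $\mc F$. Each satisfies $H\mc F\cong\mc F\boxtimes E$ over $\bar k$, and its trace functions lie in the image of $\bp$.
\end{lemma}
\begin{proof}
We work on a large quasi-compact open substack. Let $\mc F_i$ be the geometric constituents of largest weight, twisted to have weight zero. As $f$ vanishes outside $Y^c$, their supports have generic points in $Y^c$. So cutting off their
trace functions outside $Y^c$ causes an error of norm $o(1)$. Put $M_{ii'}=\Hom(\mc F_{i'}\boxtimes E,H\mc F_i)$. By Lemmas \ref{lem:exact} and \ref{lem:proj},
\[
\langle\bp\mc F_i,\mc F_{i'}\rangle=\tr(\Fr^n,M_{ii'})+o(1).
\]
Let $n$ run through a sequence along which the eigenvalues of $\Fr^n$ on all $M_{ii'}$ tend to 1. We see that the matrix $(\dim M_{ii'})$ is positive semidefinite of norm $\le1$. Hence it is diagonal, with entries 0 and 1. The identity $\bp f=f$ excludes $M_{ii}=0$.

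Along the same sequence $\|\mc F_i-\bp\mc F_i\|\to0$, so the normalized trace functions of $H\mc F_i$ and $\mc F_i\boxtimes E$ differ by $o(1)$. Both sheaves are pure and perverse up to the same shift, so they are geometrically isomorphic. Consequently $c_j(E)\mc F_i$ is a
scalar multiple of $\mc F_i$. For each $n$ this scalar is $0$ or $\lambda(n)$, because $\bp$ is a projector. Since $\dim M_{ii}=1$, it is $\lambda(n)$ for large $n$, and hence always.

Now subtract the part of largest weight from $f$ and repeat. The process ends, because the sheaves found are supported in $Y^c$, where $f$ has finitely many constituents.
\end{proof}

\section{Tame parameters}\label{sec:tame}

In this section and the next, $q-1$ is divisible by a prime $\ell'>2|W|$. Here we consider a Whittaker level with $D=M\cdot0$, so that $U=\mathbb G_m$.

\begin{lemma}\label{lem:tame}
Let $\Pi$ be in the spectrum of $\mc C_n$, with $\sigma_\Pi$ tamely ramified. Then the cuspidal support of $\Pi$ is a tame character of $T(F_n)\backslash T(\A_n)$.
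\end{lemma}
\begin{proof}
We may take $n=1$. Let $(L,\rho)$ be the cuspidal support of $\Pi_0$, and suppose that $L\ne T$. Let $L^+\subset L(F_0)$ be the preimage of the maximal pro-$p$ subgroup of $(L/L_\der)(F_0)$. Let $\rho_1$ be an irreducible constituent of $\rho|_{L^+}$.
Its matrix coefficients have compact support. We regard it as an $\ell'$-adic representation, over a sufficiently large coefficient ring, and choose a stable admissible lattice $V$.

We claim that $V$ is a projective smooth $L^+$-module. Let $\Sigma$ be the Sylow $\ell'$-subgroup of $(T\cap L_\der)(k)$, and let $s\in\Sigma$ have order $\ell'$. The centralizer of $s$ is the Levi factor of a proper parabolic subgroup of $L$.
Its unipotent radical is a union of $s$-stable pro-$p$ groups $N_j$, on which $s$ has no nontrivial fixed points. By cuspidality $V$ is the union of the kernels of the idempotents of the $N_j$. By the Glauberman correspondence, $s$ permutes the nontrivial irreducible
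representations of $N_j$ freely. So these kernels are induced $\langle s\rangle$-modules, and $V$ has no Tate cohomology.

It follows that $V^{C}$ is free over $\langle s\rangle$, for every open pro-$p$ subgroup $C$ normalized by $\Sigma$. Then it is free over every cyclic subgroup of $\Sigma$. Its character vanishes on $\Sigma\setminus\{1\}$, so $|\Sigma|$ divides its rank.
The resolution of Schneider and Stuhler \cite{SS} gives
\[
\fdeg(\rho_1)=\sum_{\mathfrak f}(-1)^{\dim\mathfrak f}\dim\big(\rho_1^{C_{\mathfrak f}}\big)\big/\vol(L^+_{\mathfrak f}).
\]
Here $\mathfrak f$ runs through the faces of the standard chamber, $L^+_{\mathfrak f}$ is the stabilizer, and $C_{\mathfrak f}$ is a small normal subgroup of it. As $\ell'\mid q-1$ and $\ell'\nmid|W|$, the group $\Sigma$ is Sylow in every $L^+_{\mathfrak f}$.
Hence $\fdeg(\rho_1)$ is $\ell'$-integral when pro-$p$ subgroups have volume a power of $p$. Schur orthogonality then exhibits $V$ as a direct summand of the compact induction of the trivial module from an open pro-$p$ subgroup. This proves the claim.

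Let $\mc P$ be the parabolic induction to $G(F_0)$ of $\ind_{L^+}^{L(F_0)}V$. It is projective, by second adjointness over $\mathbb Z[1/p]$ \cite{DHKM}. With complex coefficients it generates the Bernstein components of the pairs $(L,\rho\otimes\xi)$, for tame characters $\xi$.
Let $\Gamma\subset G(F)$ consist of the elements that lie in $J_x$ for $x\in U$ and in the pro-unipotent radical of $I_\infty$. The group $T(k)$ normalizes $\Gamma$, and it acts freely on $\Gamma\backslash G(F_0)/C$ for every pro-$p$ group $C$. So the coinvariants
$\mc P_\Gamma$ are a projective $T(k)$-module. Therefore the set of characters of $T(k)$ occurring in $\mc P_\Gamma$ is stable under twists of order $\ell'$.

This means the following. For each character $\eta$ of $T(k)$ with $\eta^{\ell'}=1$ there is an automorphic representation, unramified on $U$, with an $(I_\infty,\chi_\infty\eta)$-vector and with cuspidal support $(L,\rho\otimes\xi)$ at 0 for some tame $\xi$.
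Its parameter is tame on $\mathbb G_m$, so its monodromies at 0 and $\infty$ are inverse to each other. Thus the $\ell'^{\,r}$ elements $\chi_\infty\eta$ of $T^\vee$ lie in the $W$-conjugates of one coset of the proper subtorus $Z(L^\vee)^\circ$. These
cosets contain at most $|W|\ell'^{\,r-1}$ such elements, a contradiction.

So $L=T$, and $\rho$ is tame. It remains to see that a Levi subgroup other than $T$ has no cusp forms that are unramified on $U$ and fixed by pro-$p$ Iwahori subgroups at 0 and $\infty$. By the Birkhoff decomposition, each point of the moduli stack is given by
two chambers in the apartment of $T$. Choose general points $x_0,x_\infty$ in them. The root $\alpha$ contributes a line bundle of degree $\lfloor\alpha(x_0)\rfloor+\lfloor\alpha(x_\infty)\rfloor$, which has no $H^1$ if $\alpha(x_0+x_\infty)>0$. So at this point
every function equals its constant term along a Borel subgroup.
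\end{proof}

\begin{lemma}\label{lem:eis}
Every $f$ in the part of $\mc C_n$ with tame parameters satisfies
\[
|f(1)|^2\ll\vol(N(\A_n)\cap\bJ)\,\|f\|^2_{\mathrm{Tam}} .
\]
\end{lemma}
\begin{proof}
By Lemma \ref{lem:tame} and the functional equations, it suffices to treat pseudo-Eisenstein series $f$ of functions $\phi$ on $T(F_n)N^-(\A_n)\backslash G(\A_n)$ of the following kind. Under the degree zero part of $T(\A_n)$, the function $\phi$ transforms by the tame character which is
unramified on $U$ and extends $\chi_\infty$. Regularity gives $\|f\|_{\mathrm{Tam}}=\|\phi\|$.

The support of $\phi$ lies in $TN^-(\A_n)\bJ$. At $\infty$ this follows from regularity. At 0, suppose that $g\in G_0^M$ reduces to an element outside the open Bruhat cell. Then $\psi$ is nontrivial on the intersection of $g^{-1}TN^-g$ with the last congruence layer of $N(O/\varpi^M)$, so $\phi(g)=0$.

The Whittaker coefficient of the Eisenstein series is a product of local Jacquet integrals. At 0 and $\infty$ these are volumes, by the support condition. By the Casselman--Shalika formula the other places contribute, besides volumes, inverse L-functions of nontrivial tame characters on $\mathbb G_m$. Those are identically 1. Hence
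$f(1)=\vol(N(\A_n)\cap\bJ)\phi(1)$.

The degree zero part of $T(\A_n)$ yields $q^{nr(M-1)}$ double cosets on which $|\phi|=|\phi(1)|$. Therefore
\[
\|\phi\|^2\ge|\phi(1)|^2\,q^{nr(M-1)}\frac{\vol(\bJ)}{\vol(N^-(\A_n)\cap\bJ)}\asymp|\phi(1)|^2\vol(N(\A_n)\cap\bJ). \qedhere
\]
\end{proof}

\section{Whittaker coefficients}\label{sec:whit}

Consider any Whittaker level, and let $\sigma,E,\bp$ be as in Section \ref{sec:eigen}. Define the integer $a$ by
$q^{na}\asymp\vol(\bJ)\vol(N(\A_n)\cap\bJ)$. By Riemann--Roch it depends only on $G$ and $M$. We denote by 1 the base point of $Y$.

\begin{prop}\label{prop:stalk}
Let $\mc F$ be a perverse sheaf on $Y$ with $H\mc F\cong\mc F\boxtimes E$ over $\bar k$. Then the stalk of $\mc F$ at 1 lies in degrees $\le a$.
\end{prop}
\begin{proof}
Let $t$ be a coordinate on $X\setminus\{\infty\}$, and let $P(t)$ be the monic polynomial with divisor $D$. After conjugation by $T_{\mathrm{ad}}(F)$ we may assume that $\omega_\alpha=dt/P$ for all $\alpha$. For $s\in\mathbb A^1$ put $P_s(t)=s^MP(t/s)$.
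The Whittaker levels defined by $dt/P_s$ form a family. Namely, we take level structures modulo $N(k[t]/P_s)$, and $\psi$ reads off the coefficient of $t^{M-1}$ in the simple root groups. The group $I_\infty$ does not depend on $s$. We obtain a smooth family of stacks $Y_s$, and $Y_0$ is the stack from Section \ref{sec:tame}.

For $s\ne0$, the substitution $t\mapsto st$ followed by conjugation with $\rho^\vee(s^{1-M})$ identifies $Y_s$ with $Y$. Here $\rho^\vee$ is half the sum of the positive coroots. We spread $\mc F$ over $s\neq0$ in this way. Let $\mc F_0$ be the sheaf of nearby cycles, which is perverse on $Y_0$.

\emph{Step 1: every constituent $\mc B$ of $\mc F_0$, twisted to weight zero, satisfies $|\mc B(1)|^2\ll q^{na}$.}

The eigenvalue on $Y_s$ is the pullback of $E$ along $t/s$. For $t\ne0$ and $s\to0$ this only involves $E$ near $\infty$. We may assume that the monodromy of $E$ there is the tame one prescribed by $\chi_\infty$, since otherwise $\bp=0$ and $\mc F=0$. Hecke functors commute with nearby cycles, so $H\mc F_0\cong\mc F_0\boxtimes E_0$. Here $E_0$ is a sum of the Kummer sheaves on $\mathbb G_m$
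attached to 1 and to the $\chi_\infty\circ\alpha^\vee$. Let $\eta$ be a Kummer sheaf different from all of these. As $H[1]$ is exact, each constituent of $H\mc B$ is an external product with one of these Kummer sheaves. Hence $T_\eta\mc B=0$, and $c_j(\eta)\mc B=0$ for all $j\ge1$.

On a representation $\Pi$ in the spectrum, $\sum c_j(\eta)z^j$ acts by a polynomial of degree $\sw(\Pi_0)$. This degree is bounded. The squared absolute value of the leading coefficient is $q^{nw}$, with $w$ a bounded integer. So a finite product
\[
e=\prod_{j\ge1}\prod_w\big(1-q^{-nw}c_j(\eta)^*c_j(\eta)\big)
\]
is the projector onto the part with tame parameters, and $e\mc B=\mc B$. Let $\delta$ represent evaluation at 1. Then $\mc B(1)=\langle\mc B,e\delta\rangle$, and $e\delta$ is supported in a fixed quasi-compact substack. By Lemma \ref{lem:eis} we have $\|e\delta\|^2\ll q^{na}$, which proves Step 1.

\emph{Step 2: a contracting chart.}

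We uniformize $Y_s$ by the loop group at $\infty$. The tangent space of $Y_0$ at 1 is
\[
\mathfrak g((t^{-1}))\big/\big(\mathfrak n[t]+t^M\mathfrak g[t]+\mathrm{Lie}\,I_\infty\big).
\]
It is spanned by the $t^j\mathfrak g_\alpha$ with $\alpha<0$ and $(M-1)\mathrm{ht}(\alpha)<j<M$, and the $t^j\mathfrak t$ with $0<j<M$. For the former take the curve $c\mapsto u_\alpha(ct^j)$, and give $c$ the weight $j-(M-1)\mathrm{ht}(\alpha)$. For the latter take, for each simple root $\alpha$, the curve
\[
c\mapsto u_\alpha(t^{M-1})\,u_{-\alpha}(ct^{j-M+1})\,u_\alpha(-t^{M-1}),
\]
and give $c$ the weight $j$. The product of these curves maps an affine space $\bV$ to the loop group. The weights define a $\mathbb G_m$-action on $\bV$, and they are all positive. Since the coroots span $\mathfrak t$, the resulting map from $\bV\times\mathbb A^1$ to the family is smooth at $(0,0)$. By equivariance it is smooth along $\bV\times\{0\}$.
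The pullback of our family of sheaves is the pullback of $\mc F|_{\bV}$ along $(c,s)\mapsto s\cdot c$. Thus $\mc F_0|_{\bV}$ is the weighted specialization of $\mc F|_{\bV}$ at the origin.

\emph{Step 3: conclusion.}

When all weights are 1, Verdier \cite{Ver} shows three things. Specialization preserves the stalk at the origin. The result is monodromic. For a monodromic complex the stalk at the origin equals $R\Gamma(\bV,-)$. The last property implies that this stalk is pure if the complex is pure.
The weighted case reduces to this one through the finite cover $\phi$ of $\bV$ which extracts roots of the coordinates. Indeed $\phi_*$ commutes with nearby cycles, and every complex $\mc G$ is a direct summand of $\phi_*\phi^*\mc G$.

So $\mc F$ and $\mc F_0$ have the same stalk at 1, and every constituent $\mc B$ has a pure stalk there. By Step 1 the stalk of $\mc B$ lies in degrees $\le a$. As $\mc F_0$ is perverse, the same holds for $\mc F_0$.
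\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
Let $\delta\in\mc C_n$ represent evaluation at 1. Apply Lemma \ref{lem:eigen} to the class $\lambda\bp\delta$. It shows that $\bp\delta$ lies in the span of finitely many asymptotically orthonormal trace functions $\mc F_i\in\bp\,\mc C_n$, of weight zero. By Proposition \ref{prop:stalk} and purity,
$|\langle\mc F_i,\bp\delta\rangle|^2=|\mc F_i(1)|^2\ll q^{na}$. Hence $\|\bp\delta\|^2\ll q^{na}$, which says that
\begin{equation}\label{eq:whit}
|f(1)|^2\ll\vol(N(\A_n)\cap\bJ)\,\|f\|^2_{\mathrm{Tam}}\qquad\text{for all }f\in\bp\,\mc C_n . \qedhere
\end{equation}
\end{proof}

\section{Duality}\label{sec:dual}

Fix a cuspidal datum and a generic character $\psi$. From now on we use the following level. At $v$ it is $(J,\chi)$. At the places $w$ of a finite set $Q$ it is $I_w$ with a regular character $\chi_w$. Elsewhere it is $G_x^0$. All of $\mc C_n$ is cuspidal, so all sheaves on $Y$ are supported in $Y^c$.
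We have $\mc C_n=\bigoplus_\pi e_\pi\mc C_n$, where $\pi$ runs through the constituents whose central character is inverse to $\prod_w\chi_w$.

We take $Q$ so large that, for some $y\in G(\A)$, the group $G(F_n)\cap y(P\times\bJ^v)y^{-1}$ is central for all $n$. This is possible. For $Q=\emptyset$ these groups are the points of an algebraic group. A noncentral element of it moves a rational flag at some place of large degree. We add that place to $Q$, and conclude by Noetherian induction.

Let $\delta_y\in\mc C_n$ be the unit vector supported on the double coset of $y$. On $\chi$-vectors, $e_\pi$ is convolution with a function supported in $P(k_n)$. Its normalized value at 1 is the relative dimension of the corresponding isotypic component. Only central elements of $G(F_n)$ contribute to $\langle e_\pi\delta_y,\delta_y\rangle$, so
\begin{equation}\label{eq:frac}
\|e_\pi\delta_y\|^2\ge1/C\qquad\text{for every }\pi\text{ as above.}
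\end{equation}

Let $E$ be self-dual and pure of weight zero. Choose $x_0\in U(k)$, and let $\mc E$ be the derived direct image of $E|_{U\setminus x_0}$ on $U$. Put
\[
\bT\mc F=R\Gamma_c(U,\mc E\otimes H\mc F)[1].
\]
By local acyclicity, $\mc E\otimes H\mc F[1]$ is the direct image of a perverse sheaf on $Y\times(U\setminus x_0)$. So $\bT\mc F$ is the compactly supported cohomology of a perverse sheaf along the affine curve $U$. It is also the ordinary cohomology of a perverse sheaf along the affine curve $X\setminus x_0$. By Artin vanishing $\bT$ is exact.
The functor $\Lambda^j\bT$ acts on $\Pi$ by the trace of Frobenius on the $j$-th exterior power of
\[
H_\Pi=H^1_c(U_{\bar k},\mc E\otimes\Ad\,\sigma_\Pi).
\]
These traces are real.

\begin{prop}\label{prop:const}
There are integers $R$ and $w$ such that $\dim H_\Pi=R$ and $\det(\Fr^n,H_\Pi)=\pm q^{nw/2}$, for all $n$ and all $\Pi$ in $\mc C_n$.
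\end{prop}
\begin{proof}
Write $\pi=\Pi_v$ and $V=E\otimes\Ad\,\sigma_\Pi$. By the Grothendieck--Ogg--Shafarevich formula, $\dim H_\Pi$ is the Swan conductor of $V$ at $v$ plus a constant. The cohomology of the middle extension of $V$ is pure, and so are the graded pieces of the local monodromy filtrations. It follows that the weight of the determinant is
\begin{equation}\label{eq:wt}
\dim H_\Pi-\dim(\text{inertia invariants of the semisimplification of }V\text{ at }v)+\text{constant}.
\end{equation}
Both numbers depend only on $\pi$.

Let $R$ be the largest dimension that occurs, which exists by Lemma \ref{lem:swan}. Put $\varepsilon=\Lambda^R\bT$. Then $\varepsilon^2$ acts on $e_\pi\mc C_n$ by $q^{nw_\pi}$, where $w_\pi$ is \eqref{eq:wt} if $\dim H_\Pi=R$, and $w_\pi=-\infty$ otherwise. By \eqref{eq:frac} the class $\varepsilon\delta_y$ is nonzero, so $R$ occurs for infinitely many $n$.

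Let $\mc B$ be the intermediate extension of the point $y$, so that $\|\mc B-\delta_y\|=o(1)$. Then $\varepsilon\mc B$ is a nonzero perverse sheaf. Let $w$ be its largest weight, and let $Z$ be the geometric endomorphism algebra of its quotient of weight $w$. By \eqref{eq:hom},
\[
\sum_\pi q^{n(w_\pi-w)}\|e_\pi\mc B\|^2=q^{-nw}\|\varepsilon\mc B\|^2=\tr(\Fr^n,Z)+o(1).
\]
In view of \eqref{eq:frac}, all $w_\pi$ are $\le w$ for large $n$. So the left side is at most $1+o(1)$. The upper limit of the right side is $\dim Z$. Hence $\dim Z=1$, and the right side tends to 1. Using \eqref{eq:frac} again, we get $w_\pi=w$ for all $\pi$ once $n$ is large.
Then the class $(\varepsilon^2-q^{nw})\delta_y$ vanishes for large $n$, hence for all $n$.
\end{proof}

\begin{cor}\label{cor:const}
Theorem \ref{thm:main}.(1) holds.
\end{cor}
\begin{proof}
Let $\pi$ be a constituent over $K_n$. Work over $k_n$, take the places in $Q$ of large degree, and choose the $\chi_w$ to match the central character of $\pi$. Proposition \ref{prop:const} for trivial $E$, with \eqref{eq:wt}, shows that $\sw$ and $i$ are constant on the constituents that occur over extensions of $k_n$.
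Over an extension of sufficiently divisible degree, $\prod\chi_w$ is trivial on the centre. There the constituents with trivial central character occur, whichever $\pi$ we started with.
\end{proof}

\begin{prop}\label{prop:dual}
Let $E=\Ad\,\sigma$, $\bp$ and $\lambda$ be as in Section \ref{sec:eigen}. Then $(\lambda\bp f)^\dagger=\lambda^\dagger\bp f^\dagger$ for every class $f$ on $Y$.
\end{prop}
\begin{proof}
First we show that $\varepsilon$ is an equivalence. It is exact, and its square acts on classes by $q^{nw}$. So it sends irreducible perverse sheaves to irreducible ones. Its right adjoint is $\mathbb D\varepsilon^t\mathbb D$, where $\varepsilon^t$ is the transposed Hecke functor. This adjoint has the same properties.
The unit and counit are nonzero maps between irreducible objects, hence isomorphisms. By d\'evissage they are isomorphisms on all objects.

The exact functor $\Lambda^{R+1}\bT$ kills all classes, so it is zero. By Schur--Weyl duality, the symmetric group actions on the iterates of $\bT$ therefore define a monoidal functor from polynomial representations of $GL_R$ to endofunctors. It sends the standard representation to $\bT$ and the determinant to $\varepsilon$.
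The duality between $\Lambda^i$ and $\Lambda^{R-i}\otimes\det^{-1}$ can be expressed by morphisms $\Lambda^i\otimes\Lambda^{R-i}\to\det$ and $\det\to\Lambda^{R-i}\otimes\Lambda^i$ of polynomial representations. As $\varepsilon$ is invertible, it follows that $\Lambda^{R-i}\bT\circ\varepsilon^{-1}$ is right adjoint to $\Lambda^i\bT$, compatibly with Frobenius.

If $\Phi'$ is right adjoint to $\Phi$, then \eqref{eq:hom} gives $\Phi'=\dagger\,\Phi^*\dagger$ on classes. The operator $\Lambda^i\bT$ is self-adjoint. So conjugation by $\dagger$ turns the operator $\det(1-z\Fr^n,H_\Pi)$ into $\det(1-z\Fr^{-n},H_\Pi)$.

Next, the triangle relating $E$ and $\mc E$ gives
\[
\sum_jc_j(E)z^j=\det(1-z\Fr^n,H_\Pi)\big/\det\big(1-q^nz\Fr^n,(E\otimes\Ad\,\sigma_\Pi)_{x_0}\big).
\]
The functors $H_{V,x_0}$ are exact and preserve weights, so they commute with $\dagger$. Hence conjugation by $\dagger$ also inverts the Frobenius eigenvalues in the denominator. Altogether $\dagger\,c_j(E)\,\dagger$ acts by the $j$-th coefficient of the L-function with inverted eigenvalues. As in Lemma \ref{lem:proj}, that is $\lambda^\dagger\bp$.
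\end{proof}

\section{Poincar\'e series}\label{sec:poinc}

Assume now that some constituent is generic. By Corollary \ref{cor:const} we may enlarge $k$ at will. Call a double coset $N(\bar k((t)))\,g\,J(\bar k)$ \emph{relevant} if $\psi_v$ and the conjugate of $\chi$ agree on the identity component of $N\cap gJg^{-1}$. For given $g$ this is an open condition on
$\psi_v$. By weak approximation we can choose $\psi$ so that relevant double cosets exist.

Only finitely many double cosets $NgP$ contain a relevant one. Indeed, for sufficiently divisible $n$ each of them supports a Whittaker functional on some constituent, and there are at most $C$ such functionals up to scalars. Let $\mc R\subset G(K)$ be a finite set of representatives.

Let $\overline{\mc N}$ be Drinfeld's compactification of the stack of $N$-bundles, with our level structure and with poles allowed at $v$ \cite{BG,FGV}. Its $k_n$-points lie in $N(F_n)\backslash G(\A_n)/\bJ$. Let $\mathsf p:\overline{\mc N}\to Y$ be the projection. The torus $T$ acts on $\overline{\mc N}$, and $\overline{\mc N}/T$ is
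ind-proper over $Y$. Near any point we can choose an $x\in U$ at which the reduction has no defect. Then $N(F_x)$ acts by regluing, after the bundle is trivialized at $x$. This defines $\psi$-equivariant sheaves, as in \cite{FGV}. By strong approximation their trace functions are $(N(\A_n),\psi)$-equivariant.

A relevant $g$ defines a locally closed substack $\mc N_g$, with points $N(F)\backslash N(\A)g\bJ/\bJ$. Choose $g$ with $\dim\mc N_g$ minimal, and enlarge $k$. Choose a geometrically irreducible $\psi$-equivariant local system on $\mc N_g$, with finite monodromy. Let $\mc W$ be its intermediate extension, of weight zero.

The other strata in the closure of $\mc N_g$ support no $\psi$-equivariant sheaves. At $v$ this holds by minimality. A stratum with a defect elsewhere, or with nongeneric relative position at a point of $Q$, has a simple root group in its stabilizer on which $\psi$ is nontrivial. So the trace function of $\mc W$ is a product $\prod\mc W_x$, with $\mc W_x$
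supported on $N(F_x)J_x$ for $x\ne v$. Let $A$ be the class of $\mathsf p_!\mc W$. It is the Poincar\'e series $\sum_{\gamma\in N(F_n)\backslash G(F_n)}\mc W(\gamma\,\cdot)$. Up to powers of $p^{1/2}$, its values are integers in a fixed cyclotomic field.

\begin{lemma}\label{lem:clean}
$A^\dagger=A$.
\end{lemma}
\begin{proof}
It suffices to show that $\mathsf p_!\mc W$ and $\mathsf p_*\mc W$ have the same class. The simple roots identify $T_{\mathrm{ad}}$ with $\mathbb G_m^r$. We factor $\mathsf p$ as
\[
\overline{\mc N}=(\overline{\mc N}\times T)/T\longrightarrow(\overline{\mc N}\times\mathbb G_m^r)/T\xrightarrow{\ \iota\ }(\overline{\mc N}\times(\mathbb P^1)^r)/T\longrightarrow Y .
\]
The first map is finite and the last is ind-proper. Let $\mc W'$ be the direct image of $\mc W$ under the first map, viewed on $\overline{\mc N}\times\mathbb G_m^r$. Over $\tau\in\mathbb G_m^r$ it is equivariant for the character $\psi_\tau$ defined by the differentials $\tau_\alpha\omega_\alpha$. We must show that the boundary of $\iota_*\mc W'$ contributes nothing.

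Near the divisor $\tau_\alpha=\infty$, let $c\in\mathbb G_a$ act through $u_\alpha(c\,\tau_\alpha^{-1}\varpi_x^{-1})$, in the coordinates of $G_x^0$. This action is trivial on the divisor. But $\iota_*\mc W'$ is equivariant for it against a nontrivial Artin--Schreier sheaf. So $\iota_*\mc W'$ vanishes there.

Over $\mathbb A^r$ the character $\psi_\tau$ is still defined, and $\iota_*\mc W'$ is equivariant for it by smooth base change. If $\tau_\alpha=0$, then $\psi_\tau$ is trivial on the unipotent radical of a maximal parabolic subgroup. So the contribution of the boundary is a sum of Poincar\'e series for degenerate characters. It is orthogonal to all cusp forms, and therefore zero.
\end{proof}

\begin{lemma}\label{lem:dense}
Suppose that $\deg Q$ is large. Then $\|A_n\|\to1$. Moreover, after enlarging $k$, there is a $\sigma$ with Zariski dense geometric image such that $\bp A_1\ne0$.
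\end{lemma}
\begin{proof}
Let $h,h'$ be Hecke operators at points of $U_{k_n}$, with bounded total degree and bounded highest weights. Unfold $\langle hA,h'A\rangle$ as a sum over $\gamma\in N(F_n)\backslash G(F_n)$. A nonzero term gives two Borel reductions of one bundle. For both, the simple root bundles have degree $\deg Q+O(1)$. The error depends only on the datum, on $\mc R$ and on the bounds for $h,h'$.
For $\deg Q$ large, both reductions are therefore the Harder--Narasimhan reduction, so $\gamma\in TN(F_n)$. Integration over $N(\A_n)$ then forces $\gamma$ to be central.

A central $z\ne1$ moves the double coset $NgJ$, because it has order prime to $p$. So only $\gamma=1$ contributes, and
\[
\langle hA,h'A\rangle=\langle h\mc W,h'\mc W\rangle .
\]
In particular $\|A_n\|\to1$. Weight each $\Pi$ by the squared norm of the projection of $A_n$ to it. By the Casselman--Shalika formula, the Satake parameters then have the same moments of bounded degree as independent Haar-random elements of the compact form of $G^\vee$.

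There is a finite set of nontrivial irreducible representations $V$ of $G^\vee$ such that every proper reductive subgroup fixes a vector in one of them. Indeed, an infinite proper subgroup acts reducibly on $\mathfrak g^\vee$. By Jordan's theorem, a finite one acts reducibly on a fixed irreducible $V_0$ of large dimension. So we can take the nontrivial constituents of $\End\mathfrak g^\vee$ and $\End V_0$.

For such a $V$ and $j\le\dim V$, the sum $\sum_{x\in U(k_{nj})}\tr V(\sigma_\Pi(\Fr_x))$ has second moment $O(q^{nj})$. For large $n$ there is thus a $\Pi$ of positive weight for which all these sums are at most $q^{2nj/3}$ in absolute value. By the trace formula and Lemma \ref{lem:swan}, the traces of $\Fr^{nj}$ on the geometric invariants of $V\circ\sigma_\Pi$ are then $o(1)$.
The eigenvalues have absolute value 1, so by Newton's identities there are no invariants. The geometric monodromy group is reductive, hence it is $G^\vee$. Replace $k$ by $k_n$ and put $\sigma=\sigma_\Pi$.
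\end{proof}

\section{Congruences}\label{sec:cong}

We keep $A$ and $\sigma$, and put $E=\Ad\,\sigma$. Let $\tilde E$ be the middle extension of $E$ to $X$, and put
\[
L(n)=\det\big(1-\Fr^n,\,H^1((X\setminus v)_{\bar k},\tilde E)\big).
\]
This cohomology group is an extension of $E_{I_v}(-1)$ by $H^1(X_{\bar k},\tilde E)$, where $I_v$ now denotes the inertia group. Put $e=\dim E^{I_v}$. The group $H^1(X_{\bar k},\tilde E)$ is pure of weight 1, of dimension $\sw(\pi)-e-\dim G+2b\deg Q$. A Jordan block of size $m$ of the monodromy operator contributes one eigenvalue of weight $m+1$ to
$E_{I_v}(-1)$, so there the weights add up to $e+i(\pi)$. Thus $L$ is monic of width
\begin{equation}\label{eq:h}
h=\sw(\pi)+i(\pi)-\dim G+2b\deg Q .
\end{equation}

The parameter $\sigma$ belongs to a compatible system $(\sigma_{\mathfrak l})$, given by \cite{VL}. We use \cite[Proposition 6.6]{BHKT}. It provides a number field $\mathbb E$ with the following property, for all places $\mathfrak l$ above the primes that split in $\mathbb E$, outside a set of primes of density zero. The parameter $\sigma_{\mathfrak l}$ can be taken with values in $G^\vee(O_{\mathfrak l})$, and its reduction contains
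the image of the rational points of the simply connected cover of $G^\vee$. We enlarge $\mathbb E$ so that it contains the values of $A$ and of the $\chi_x$. We discard finitely many more places and call the remaining ones \emph{good}. By purity and \cite[Th\'eor\`eme 9.8]{De1}, $L$ does not depend on $\mathfrak l$.

\begin{lemma}\label{lem:cong}
For good $\mathfrak l$, the function $L(n)\bp A_n$ is $\mathfrak l$-integral for every $n$.
\end{lemma}
\begin{proof}
Write $O=O_{\mathfrak l}$ and $O'=\mathbb E_{\mathfrak l}/O$, and regard $E$ as a lattice over $O$. We may assume that $\bp\ne0$ on $\mc C_n$. Consider the $O$-algebra of operators on $O$-valued functions generated by the Hecke operators that give characteristic polynomials of Frobenius in the adjoint representation. It is reduced, finite and flat.
Let $\mathbb T$ be its localization at the maximal ideal defined by $E$, and let $\wp$ be the kernel of the corresponding map $\mathbb T\to O$.

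The reduction of $E$ is absolutely irreducible, even geometrically. By \cite{Car} the representations $\Ad\,\sigma_\Pi$ glue to a representation $E_{\mathbb T}$ over $\mathbb T$. The coinvariants of $\Hom(E_{\mathbb T},\Lambda^2E_{\mathbb T})$ form a cyclic module, since residually they have dimension one. This module has full support, since each $\Ad\,\sigma_\Pi$ preserves a Lie bracket.
Hence it is free, and the bracket of $E$ lifts to an invariant tensor over $\mathbb T$.

An element of $\Hom_O(\wp/\wp^2,O')$ gives a first order deformation of $E$, and so a class in $H^1(U_{k_n},\End(E)\otimes O')$. This map is injective, because traces generate $\mathbb T$. For large $\mathfrak l$, acting on the bracket is a split injection $\End(E)/E\to\Hom(\Lambda^2E,E)$. Since the bracket lifts, the class lies in $H^1(U_{k_n},E\otimes O')$.
By Lemma \ref{lem:exact}, inertia at $Q$ acts on $E_{\mathbb T}$ through a finite group of order prime to $\mathfrak l$. So the class lies in
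\[
H^1\big((X\setminus v)_{k_n},\tilde E\otimes O'\big)=\big(H^1((X\setminus v)_{\bar k},\tilde E)\otimes O'\big)^{\Fr^n},
\]
which has the same length as $O/L(n)$. Therefore $L(n)$ lies in the Fitting ideal of $\wp/\wp^2$. The Fitting ideal of the $\mathbb T$-module $\wp$ annihilates $\wp$. So some element of $\mathbb T$ kills $\wp$ and maps to $L(n)$. That element is $L(n)\bp$.
\end{proof}

\begin{prop}\label{prop:lower}
$\limsup_n\|\bp A_n\|^{2/n}\ge q^{-h/2}$.
\end{prop}
\begin{proof}
Consider the nonzero class $u=\lambda\bp A$. By Proposition \ref{prop:dual} and Lemma \ref{lem:clean}, $\lambda u^\dagger=\lambda^\dagger u$. Comparing largest weights gives
\begin{equation}\label{eq:centre}
w^+(u)+w^-(u)=w^+(\lambda)+w^-(\lambda).
\end{equation}
Take a maximal support among those of the constituents of $u$. On a dense open part of it the constituents that do not vanish are lisse. By Chebotarev's theorem it contains a point $y'$ at which the exponential sum $u(y')$ is nonzero. The width of $u(y')$ is at most that of $u$.

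By Lemma \ref{lem:cong} and Lemma \ref{lem:app} below, $\lambda$ divides $L\,u(y')$. So the width of $u$ is at least the width of $\lambda$ minus $h$. Adding this inequality to \eqref{eq:centre} gives $w^+(u)\ge w^+(\lambda)-h/2$. Now apply \eqref{eq:top}.
\end{proof}

\section{Proof of main theorem}\label{sec:proof}

Part (1) is Corollary \ref{cor:const}. For part (2) we keep the notation of Sections \ref{sec:dual}--\ref{sec:cong}. Before choosing $\sigma$, we enlarge $k$ so that $Q$ consists of rational points and $q-1$ has a prime factor $>2|W|$. A superscript $v$ indicates that the place $v$ is omitted. We will show that
\begin{equation}\label{eq:upper}
\|\bp A_n\|^2\ll\vol(\bJ^v)\,q^{-n\nu}\asymp q^{n(\dim G-b\deg Q-\nu)} .
\end{equation}

Let $\pi$ be a $\psi_v$-generic constituent over $K_n$. Normalize its Whittaker functional $\ell_\pi$ by
\[
|\ell_\pi(\xi)|^2=\int_{N(K_n)}\langle u\xi,\xi\rangle\psi(u)^{-1}du .
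\]
Schur orthogonality gives
\begin{equation}\label{eq:schur}
\int_{N(K_n)\backslash G(K_n)}|\ell_\pi(g\xi)|^2dg=\|\xi\|^2/\fdeg(\pi).
\end{equation}
Consider the $(\bJ^v,\chi)$-equivariant cusp forms with adjoint parameter $E$, with the Tamagawa norm. Write their $\pi$-isotypic part as $\pi\otimes\mc M$. On it the global Whittaker functional has the form $\ell_\pi\otimes\mu$. We claim that
\begin{equation}\label{eq:mu}
\|\mu\|^2\ll\vol(N(\A_n^v)\cap\bJ^v).
\end{equation}

Write $\pi=\ind\rho$. There are $g\in\mc R$ and $\xi\in g\rho$ with $\ell_\pi(\xi)\ne0$. The matrix coefficient of $\xi$ is supported in $gPg^{-1}$. As $\mc R$ is finite, we can fix $m$, independent of $n$ and $\pi$, with two properties: $N_m=N\cap G_v^{m,\psi}$ contains $N\cap gPg^{-1}$, and $TN^-\cap G_v^{m,\psi}$ fixes $\xi$.
The $\psi$-average $\xi'$ of $\xi$ over $N_m$ is then $(G_v^{m,\psi},\psi)$-equivariant, and
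\[
\ell_\pi(\xi')=\ell_\pi(\xi),\qquad\|\xi'\|^2=|\ell_\pi(\xi)|^2/\vol(N_m).
\]
Choose $\infty\in Q$ and $z\in\mc M$. Average $\xi'\otimes z$ against $\psi$ over $N\cap G_w^1$, for each $w\in Q\setminus\{\infty\}$. This does not change the Whittaker coefficient. Inside $G_w^1$ only $I_w$ intertwines the regular character $\chi_w$. So each averaging multiplies the squared norm by $q^{-nb}$, the inverse of $[N\cap G_w^1:N\cap I_w]$.
The result has the Whittaker level with $D=mv+Q-\infty$. Inequality \eqref{eq:whit} for this form is exactly \eqref{eq:mu}.

Now let $f\in\bp\,\mc C_n$, with global Whittaker function $W_f$. By \eqref{eq:schur} and \eqref{eq:mu},
\[
\int_{N(K_n)\backslash G(K_n)}|W_f|^2\ll\vol(N(\A_n^v)\cap\bJ^v)\,q^{-n\nu}\,\|f\|^2_{\mathrm{Tam}} .
\]
Unfolding gives $\langle f,A\rangle_{\mathrm{Tam}}=\int_{N(\A_n)\backslash G(\A_n)}W_f\overline{\mc W}$. Away from $v$, the function $\mc W$ is supported on $N(\A_n^v)\bJ^v$, whose measure modulo $N(\A_n^v)$ is $\vol(\bJ^v)/\vol(N(\A_n^v)\cap\bJ^v)$. The norm of $\mc W$ equals $\|A\|_{\mathrm{Tam}}$, by the proof of Lemma \ref{lem:dense}. By Cauchy--Schwarz,
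\[
|\langle f,A\rangle_{\mathrm{Tam}}|^2\ll\vol(\bJ^v)\,q^{-n\nu}\,\|f\|_{\mathrm{Tam}}^2\|A\|_{\mathrm{Tam}}^2 .
\]
Since $\|A_n\|\to1$, this proves \eqref{eq:upper}.

Proposition \ref{prop:lower} and \eqref{eq:upper} give $-h/2\le\dim G-b\deg Q-\nu$. Substituting \eqref{eq:h}, the terms with $\deg Q$ cancel and we obtain $2\nu\le\dim G+\sw(\pi)+i(\pi)$. \qed

\section{The Hiraga--Ichino--Ikeda conjecture}\label{sec:HII}

It remains to attach a cuspidal datum to a stable functional. We use Boyarchenko's admissible pairs \cite[\S7]{Boy}. Let $\mc U$ be a connected unipotent $k$-group. Let $\mc L$ be a multiplicative local system on a connected subgroup $\mc H$, and let $\mc H'$ be the normalizer of $(\mc H,\mc L)$. The pair is \emph{admissible} if:
\begin{itemize}
\item $\mc H'^\circ/\mc H$ is commutative;
\item the commutator pairing defined by $\mc L$ gives an isogeny from $\mc H'^\circ/\mc H$ to its Serre dual;
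\item for $g\in\mc U(\bar k)\setminus\mc H'(\bar k)$, the local systems $\mc L$ and $\mc L^g$ differ on $(\mc H\cap\mc H^g)^\circ$.
\end{itemize}
Boyarchenko proves that every irreducible representation of $\mc U(k)$ contains the trace character of an admissible pair defined over $k$.

\begin{proof}[Proof of Theorem \ref{thm:1}]
We may assume that $P=G_x$ is standard. Let $\beta$ be the stable functional. Apply Boyarchenko's theorem to $\mc U=G_{x,0+}/G_{x,s+}$ and $\tau$. Let $(J,\chi)$ be the pullback of $(\mc H,\mc L)$ to $G_{x,0+}$. The connected central subgroup $G_{x,s}/G_{x,s+}$ lies in the kernel of the commutator pairing, hence in $\mc H$. On it $\mc L$ is given by $\beta$. Define $\nu$ by
\[
q^\nu=q^{d}/\vol(G_{x,0+}),\qquad d=\dim\mc U-\tfrac12(\dim\mc H+\dim\mc H').
\]
We check that $(J,\chi)$ is a cuspidal datum of exponent $\nu$.

Suppose that $g\in G(K_n)$ intertwines $\chi_n$. Then $\beta$ vanishes on the image of $G_{x,s}\cap G_{gx,s+}$. In an apartment containing $x$ and $gx$, this image contains all weight spaces that are positive on $gx-x$. As in \cite{RY}, the Hilbert--Mumford criterion forces $gx=x$. So $g$ lies in the stabilizer $P_\beta$ of $\beta$ in $P$, which contains $G_{x,0+}$ with bounded index.

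By admissibility, the intertwining algebra of $\chi_n$ in $\mc U(k_n)$ is a twisted group algebra of $\mc H'(k_n)/\mc H(k_n)$. This group has an abelian subgroup of bounded index on which the commutator pairing has a kernel of bounded order. So the dimension of each simple module is comparable to the square root of the order of the group.
Hence every constituent of $\ind_{\mc H(k_n)}^{\mc U(k_n)}\chi_n$ has dimension $\asymp q^{nd}$, and its isotypic component has relative dimension $\gg1$. Both properties persist under induction to $P_\beta(k_n)$. Further induction to $P(k_n)$ preserves irreducibility and inequivalence. This verifies the three conditions in Section \ref{sec:main}.

The generic representation $\pi$ is a constituent, so Theorem \ref{thm:main} gives $2\nu\le\dim G+\sw(\pi)+i(\pi)$. Finally, $\pi$ is a summand of the compact induction of $\tau$, and $\tau$ is induced from a representation of $\mc H'(k)$ on which $\mc H(k)$ acts by a character. Therefore
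\[
\fdeg(\pi)\le\frac{\dim\tau}{\vol(G_{x,0+})}\le\frac{[\mc U(k):\mc H'(k)]\,[\mc H'(k):\mc H(k)]^{1/2}}{\vol(G_{x,0+})}\le q^\nu .
\]
If $i(\pi)=0$, the adjoint L-factor is trivial and the Artin conductor is $\dim G+\sw(\pi)$. Then $q^{(\dim G+\sw(\pi))/2}=|\gamma(0,\Ad\circ\varphi_\pi,\psi)|$.
\end{proof}

\appendix

\section{Quotients of exponential sums}

\begin{lemma}\label{lem:app}
Let $f(n)=\sum c_i\gamma_i^n$ and $g(n)=\prod(1-\beta_j^n)$, with algebraic $c_i,\gamma_i,\beta_j$ and $|\beta_j|\ne1$. Let $\mathbb E$ be a number field. Suppose that $f(n)/g(n)$ is integral for all $n$ at the places above every prime split in $\mathbb E$, outside a set of primes of density zero. Then $f/g$ is an exponential sum, whose frequencies lie in the group generated by the $\gamma_i$ and $\beta_j$.
\end{lemma}
\begin{proof}
Let $\mathbb G$ be the Zariski closure of the powers of the point $\gamma=(\gamma_i,\beta_j)$ in a torus. Then $f$ and $g$ are regular functions on $\mathbb G$, and we must show that $f/g$ is regular. Suppose not. Its polar divisor is a union of components of subgroups, so torsion points are dense in it. Choose a torsion point $x$ near which $f/g=f'/g'$, with $f'(x)\ne0$ and $g'(x)=0$. Let $m$ be the order of $x$.

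Choose $s>0$ such that $\gamma^s$ lies in the component of $x$. Then $\gamma^sx^{-1}$ generates a dense subgroup of the torus $\mathbb G^\circ$. For such a point, Perucca \cite{Per} shows that the order of the reduction is prime to $m$ at a set of places of positive density. We apply this over a large Galois number field containing $\mathbb E$, the $m$-th roots of unity and all our data.
We obtain such a place $\mathfrak l$, above a prime $l\equiv1\bmod m$, at which the hypothesis holds.

By the Chinese remainder theorem $\gamma^n\equiv x$ modulo $\mathfrak l$ for some $n>0$. Then $\gamma^{nl^j}$ tends to $x$ in the $\mathfrak l$-adic topology as $j\to\infty$. So $f/g$ is unbounded at $\mathfrak l$, a contradiction.
\end{proof}

\begin{thebibliography}{DHKM}

\bibitem[BBD]{BBD} A. Beilinson, J. Bernstein, P. Deligne, Faisceaux pervers, Ast\'erisque 100 (1982).

\bibitem[BP]{BP} R. Beuzart-Plessis, On the formal degree conjecture for classical groups, preprint, 2025.

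\bibitem[BHKT]{BHKT} G. B\"ockle, M. Harris, C. Khare, J. Thorne, $\hat G$-local systems on smooth projective curves are potentially automorphic, Acta Math. 223 (2019).

\bibitem[Boy]{Boy} M. Boyarchenko, Characters of unipotent groups over finite fields, Selecta Math. 16 (2010).

\bibitem[BG]{BG} A. Braverman, D. Gaitsgory, Geometric Eisenstein series, Invent. Math. 150 (2002).

\bibitem[Car]{Car} H. Carayol, Formes modulaires et repr\'esentations galoisiennes \`a valeurs dans un anneau local complet, Contemp. Math. 165 (1994).

\bibitem[CF]{CF} S. Cotner, T. Feng, Local Langlands functoriality for Yu's supercuspidals II: Fargues--Scholze's parametrization, arXiv:2609.16387.

\bibitem[DHKM]{DHKM} J.-F. Dat, D. Helm, R. Kurinczuk, G. Moss, Finiteness for Hecke algebras of $p$-adic groups, J. Amer. Math. Soc. 37 (2024).

\bibitem[De1]{De1} P. Deligne, Les constantes des \'equations fonctionnelles des fonctions $L$, Lecture Notes in Math. 349 (1973).

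\bibitem[De2]{De2} P. Deligne, La conjecture de Weil II, Publ. Math. IH\'ES 52 (1980).

\bibitem[DH]{DH} P. Deligne, G. Henniart, Sur la variation, par torsion, des constantes locales d'\'equations fonctionnelles de fonctions $L$, Invent. Math. 64 (1981).

\bibitem[FR]{FR} J. F{\ae}rgeman, S. Raskin, Non-vanishing of geometric Whittaker coefficients for reductive groups, arXiv:2207.02955.

\bibitem[FOS]{FOS} Y. Feng, E. Opdam, M. Solleveld, Supercuspidal unipotent representations: L-packets and formal degrees, arXiv:1805.01888.

\bibitem[FGV]{FGV} E. Frenkel, D. Gaitsgory, K. Vilonen, Whittaker patterns in the geometry of moduli spaces of bundles on curves, Ann. of Math. 153 (2001).

\bibitem[Gai]{Gai} D. Gaitsgory, On a vanishing conjecture appearing in the geometric Langlands correspondence, Ann. of Math. 160 (2004).

\bibitem[GHS]{GHS} W. T. Gan, M. Harris, W. Sawin, Local parameters of supercuspidal representations, with an appendix by R. Beuzart-Plessis, arXiv:2109.07737.

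\bibitem[GL]{GL} A. Genestier, V. Lafforgue, Chtoucas restreints pour les groupes r\'eductifs et param\'etrisation de Langlands locale, arXiv:1709.00978.

\bibitem[GR]{GR} B. Gross, M. Reeder, Arithmetic invariants of discrete Langlands parameters, Duke Math. J. 154 (2010).

\bibitem[HNY]{HNY} J. Heinloth, B. C. Ng\^o, Z. Yun, Kloosterman sheaves for reductive groups, Ann. of Math. 177 (2013).

\bibitem[HII]{HII} K. Hiraga, A. Ichino, T. Ikeda, Formal degrees and adjoint $\gamma$-factors, J. Amer. Math. Soc. 21 (2008).

\bibitem[LL]{LL} L. Lafforgue, Chtoucas de Drinfeld et correspondance de Langlands, Invent. Math. 147 (2002).

\bibitem[VL]{VL} V. Lafforgue, Chtoucas pour les groupes r\'eductifs et param\'etrisation de Langlands globale, J. Amer. Math. Soc. 31 (2018).

\bibitem[LM]{LM} E. Lapid, Z. Mao, A conjecture on Whittaker--Fourier coefficients of cusp forms, J. Number Theory 146 (2015).

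\bibitem[LH]{LH} S. D. Li-Huerta, Local-global compatibility over function fields, preprint, 2023.

\bibitem[Lin]{Lin} K. Lin, Poincar\'e series and miraculous duality, preprint, 2022.

\bibitem[MW]{MW} C. M{\oe}glin, J.-L. Waldspurger, Spectral decomposition and Eisenstein series, Cambridge Univ. Press, 1995.

\bibitem[NT]{NT} D. Nadler, J. Taylor, The Whittaker functional is a shifted microstalk, preprint, 2022.

\bibitem[Oha]{Oha} K. Ohara, On the formal degree conjecture for non-singular supercuspidal representations, Int. Math. Res. Not. (2023).

\bibitem[Per]{Per} A. Perucca, Prescribing valuations of the order of a point in the reductions of abelian varieties and tori, J. Number Theory 129 (2009).

\bibitem[Ras]{Ras} S. Raskin, W-algebras and Whittaker categories, Selecta Math. 27 (2021).

\bibitem[RY]{RY} M. Reeder, J.-K. Yu, Epipelagic representations and invariant theory, J. Amer. Math. Soc. 27 (2014).

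\bibitem[ST]{ST} W. Sawin, N. Templier, On the Ramanujan conjecture for automorphic forms over function fields I. Geometry, J. Amer. Math. Soc. 34 (2021).

\bibitem[SS]{SS} P. Schneider, U. Stuhler, Representation theory and sheaves on the Bruhat--Tits building, Publ. Math. IH\'ES 85 (1997).

\bibitem[Sch]{Sch} D. Schwein, Formal degree of regular supercuspidals, J. Eur. Math. Soc. 26 (2024).

\bibitem[Tak]{Tak} Y. Takanashi, On the Hiraga--Ichino--Ikeda conjecture on formal degrees for $G_2$, arXiv:2609.19430.

\bibitem[Ver]{Ver} J.-L. Verdier, Sp\'ecialisation de faisceaux et monodromie mod\'er\'ee, Ast\'erisque 101--102 (1983).

\bibitem[Yun]{Yun} Z. Yun, Epipelagic representations and rigid local systems, Selecta Math. 22 (2016).

\end{thebibliography}

\end{document}
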